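\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\jj}{\mathtt{j}}

\begin{document}

\title[Scenery of $(\times m,\times n)$ Bernoulli measures]{Scaling scenery of $(\times m,\times n)$ Bernoulli measures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{CP-chain, Bernoulli measure, self-affine carpet, equidistribution}
\subjclass[2020]{28D05, 37C45, 28A80}

\begin{abstract}
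Ferguson, Fraser and Sahlsten proved that Bernoulli measures for the toral map $(x,y)\mapsto(mx,ny)$ generate ergodic CP-chains, and they identified these chains. We give a short, self-contained proof of their theorem. Magnification acts deterministically on the limiting measures, and this reduces both the generation and the ergodicity of the chain to one application of the law of large numbers for independent random variables. The same argument covers rational and irrational $\log m/\log n$, all sparse sceneries and all choices of weights.
\end{abstract}

\maketitle

\section{Introduction and main result}

Much of the geometry of a fractal measure can be read from the statistics of its magnifications around a typical point. Furstenberg \cite{Fur70,Fur08} described these statistics by measure-valued Markov processes, called \textit{CP-chains}. Hochman and Shmerkin \cite{HS} showed that if a measure generates an ergodic CP-chain, then the chain gives lower bounds for the dimensions of all its projections. To use their theory for a given measure, one has to find the chain, show that the measure generates it, and prove that it is ergodic.

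\subsection{Scenery of $(\times m,\times n)$ Bernoulli measures}

Fix integers $2\le m<n$, and write
\[
\alpha=\frac{\log m}{\log n}\in(0,1),\qquad
S_t=\begin{pmatrix}n^{-t/2}&0\\0&n^{t/2}\end{pmatrix},\qquad \pi_1(x,y)=x.
\]
Let $T_{m,n}(x,y)=(mx,ny)$ on the torus $\T^2$, which we identify with $[0,1)^2$. The \textit{Bernoulli measures} for $T_{m,n}$ are the self-affine measures on Bedford--McMullen carpets; see Section \ref{sec:bernoulli}. Bandt and K\"aenm\"aki \cite{BK} found that, under mild assumptions, typical tangent sets of such carpets are products. Ferguson, Fraser and Sahlsten proved the following result for measures, and applied it to projections and distance sets.

\begin{thm}[Theorem 1.3 of \cite{FFS}]\label{thm:main}
Every Bernoulli measure $\mu$ for $T_{m,n}$ generates an ergodic CP-chain, whose measure component is the law of
\[
S_t(\pi_1\mu\times\mu_x),\qquad (t,x)\sim\tau\times\pi_1\mu.
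\]
Here $\mu_x$ is the conditional law of $y$ given $x$ under $\mu$. The measure $\tau$ is Lebesgue measure on $[0,1)$ if $\alpha$ is irrational, and is uniform on the finite set $\{k\alpha \bmod 1:k\ge0\}$ if $\alpha$ is rational.
\end{thm}

Our purpose is to give a simpler proof of this theorem.

\subsection{Earlier proofs and the present one}

The proof in \cite{FFS} follows the shape of the box, the magnified point and the magnified measure together. Continuous test functions are approximated by indicators, using a description of Prokhorov balls in a space of blow-ups. The resulting averages involve digits at two different times, $k$ and $\lfloor k\alpha\rfloor$, and are handled by a correlation estimate and Lyons' law of large numbers \cite{Lyons}. Invariance and ergodicity then take two further computations with cylinder sets. For irrational $\alpha$, Almarza \cite{Almarza} extended the generation of an ergodic chain to Gibbs measures. His proof uses pointwise convergence of double ergodic averages and gives no closed formula for the chain. Magnification along centred balls has also been studied for self-affine measures, under separation conditions, in \cite{Kempton,BKPW}.

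We rely on the fact that all blow-ups of $S_t(\pi_1\mu\times\mu_x)$ of a given generation are \textit{the same measure}. The measure coordinate of the chain is therefore driven by a deterministic map $W$, which acts only on $t$ and on the digits of $x$. The chain inherits stationarity and ergodicity from $W$, and the blow-ups of $\mu$ follow a $W$-orbit up to an exponentially small error. So the whole theorem comes down to the equidistribution of $W$-orbits. This involves only the time $\lfloor k\alpha\rfloor$, and follows from the classical strong law. No double averages, correlation estimates, analysis of balls in a space of measures or mixing computations are needed.

The simplification lies in this reduction, and the ingredients have precedents. The partition operator and its rotation come from \cite[Section 10]{HS}. Symbolic counterparts of the two parts of Lemma \ref{lem:blowups} appear in \cite[Sections 4.3 and 4.6]{FFS}; we prove the lemma directly. Comparing a scenery with an orbit of a simpler system is a familiar strategy, used for instance in \cite[Section 2]{Kempton}. The map $W$ is the time-$\alpha$ map of a suspension. Such maps, and the standard device of splitting an average into residue classes, appear in a related setting in \cite[Section 2]{Hochman}. Testing ergodicity of a Markov chain on harmonic functions is classical.

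We use only the following three limit theorems.
\begin{itemize}
\item \textit{The strong law.} If $Y_0,Y_1,\dots$ are independent and uniformly bounded, then $\frac1N\sum_{k<N}(Y_k-\E Y_k)\to0$ almost surely.
\item \textit{Weyl's theorem.} Every orbit of an irrational rotation is equidistributed in $[0,1]$ for Lebesgue measure.
\item \textit{The mean ergodic theorem.} In a probability preserving system, the ergodic averages of $g\in L^2$ converge in $L^2$ to the orthogonal projection of $g$ onto the invariant functions.
\end{itemize}
Sections \ref{sec:cp} and \ref{sec:encoding} recall the setting of \cite{FFS}, and Section \ref{sec:proof} contains the proof.

\section{Magnification dynamics}\label{sec:cp}

We write $\{s\}=s-\lfloor s\rfloor$, and $f\nu$ for the push-forward of a measure $\nu$ by a map $f$. The left shift on any sequence space is denoted by $\sigma$.

All our planar measures belong to the space $\cP(K)$ of Borel probability measures on $K=[0,\sqrt n]^2$. This space is compact in the weak topology, which is given by the metric
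\[
d(\nu,\nu')=\sup\Big\{\Big|\int f\,d\nu-\int f\,d\nu'\Big| : f \text{ is $1$-Lipschitz}\Big\}.
\]
If $\nu$ and $\nu'$ are the laws of two random points that are always within $\varepsilon$ of each other, then $d(\nu,\nu')\le\varepsilon$.

\begin{definition}[Blow-ups and partition operators]
A \textit{box} is a set $B=[a_1,b_1)\times[a_2,b_2)$. Let $T_B$ be the homothety of positive ratio that takes $B$ to a box $B^*$ of area one with lower left corner at the origin. If $\nu(B)>0$, the \textit{blow-up} of $\nu$ on $B$ is $\nu^B=T_B(\nu|_B)/\nu(B)$.

A \textit{partition operator} $\Delta$ on a family $\cE$ of boxes divides each $B\in\cE$ into members of $\cE$, compatibly with homotheties. Applying it $k$ times gives a partition $\Delta^k(B)$, whose cell containing $z$ is written $\Delta^k(z)$. The operator is \textit{$\delta$-regular} if the sides of these cells are comparable to $\delta^k$, with constants depending only on $B$.
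\end{definition}

\begin{definition}[CP-chains]
Let $\Delta$ be regular. On the state space $\Omega=\{(B,\nu):B\in\cE,\ \nu(B^*)=1\}$, consider the Markov kernel
\[
F(B,\nu)=\sum_{A\in\Delta(B^*),\ \nu(A)>0}\nu(A)\,\delta_{(A,\nu^A)}.
\]
A \textit{CP-chain} is a Markov chain with this kernel whose initial law $Q$ is stationary, that is, $\int F(X)\,dQ(X)=Q$. It is \textit{ergodic} if its law on $\Omega^\N$ is ergodic for the shift. Its \textit{measure component} $\tilde Q$ is the second marginal of $Q$.
\end{definition}

\begin{definition}[Generation]
A measure $\mu$ on a box $B^*\in\cE$ \textit{generates} the chain if, for $\mu$ almost every $z$ and every integer $q\ge1$, the distributions
\begin{equation}\label{eq:scenery}
\frac1N\sum_{k=0}^{N-1}\delta_{\mu^{\Delta^{qk}(z)}}
\end{equation}
converge weakly to some distribution $\tilde Q_q$, and $\tilde Q_1=\tilde Q$.
\end{definition}

\section{Encoding the torus and approximate squares}\label{sec:encoding}

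\subsection{Bernoulli measures and their fibres}\label{sec:bernoulli}

Put $\xi_b(c_1c_2\dots)=\sum_{a\ge1}c_ab^{-a}$. Let $p=(p_{ij})$ be a probability vector indexed by $0\le i<m$ and $0\le j<n$, with zero entries allowed. Choose pairs $(i_a,j_a)$, $a\ge1$, independently with law $p$, and write $\ii=i_1i_2\dots$ and $\jj=j_1j_2\dots$. The \textit{Bernoulli measure} $\mu$ is the law on $\T^2$ of
\[
(x,y)=(\xi_m(\ii),\xi_n(\jj)).
\]

If column $m-1$ carries all the weight, relabel it as column $0$, and do the same for row $n-1$. This does not change $\mu$, since $1=0$ in $\T$. Now, almost surely, $\ii$ does not end in repeated $(m-1)$'s and $\jj$ does not end in repeated $(n-1)$'s. Hence $\ii$ and $\jj$ are the \textit{digits} of $x$ and $y$, meaning the expansions given by the half-open $m$-adic and $n$-adic intervals. Measures carried by a line will therefore need no separate treatment.

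Let $r_i=\sum_jp_{ij}$ and $I=\{i:r_i>0\}$, and put $p_i(j)=p_{ij}/r_i$ for $i\in I$. The law of $\ii$ is the product measure $\rho=r^\N$ on $I^\infty$, and $\pi_1\mu=\xi_m\rho$. For \textit{every} $\ii\in I^\infty$, let $\mu_\ii$ be the law on $[0,1]$ of $\xi_n(\jj)$ when the $j_a$ are independent with laws $p_{i_a}$. This is the conditional law of $y$ given $\ii$. Since $x$ almost surely determines $\ii$, we have
\begin{equation}\label{eq:fibre}
\mu_\ii=\mu_x,\quad x=\xi_m(\ii),\qquad\text{for $\rho$ almost every }\ii.
\end{equation}
By Fubini's theorem, for $\rho$ almost every $\ii$ the $j_a$ in the definition of $\mu_\ii$ are almost surely the digits of $\xi_n(\jj)\in[0,1)$. We call such $\ii$ \textit{good}.

\subsection{Approximate squares}

For $t\in[0,1)$ let $R_t=S_t[0,1)^2$. This box has area one, and its ratio of height to width is $n^t$. Let $\cE$ consist of the boxes homothetic to some $R_t$. The operator $\Delta$ of \cite{HS,FFS} cuts such a box into $m$ equal columns and, if $t+\alpha\ge1$, also into $n$ equal rows.

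Since $m=n^\alpha$, induction shows that $\Delta^k(R_t)$ is the grid with $m^k$ columns and $n^\ell$ rows, where $\ell=\lfloor t+k\alpha\rfloor$, and that its cells have ratio $n^tm^kn^{-\ell}=n^{\{t+k\alpha\}}$. In particular $\Delta$ is $\frac1m$-regular. Each cell $A$ of this grid satisfies
\begin{equation}\label{eq:digits}
A^*=R_{\{t+k\alpha\}},\qquad
T_AS_t(x,y)=S_{\{t+k\alpha\}}\big(\{m^kx\},\{n^\ell y\}\big)\quad\text{for }(x,y)\in S_t^{-1}A.
\end{equation}
So to blow up a measure $S_t\nu$ on $A$, we condition $\nu$ on the first $k$ digits of $x$ and the first $\ell$ digits of $y$, delete those digits, and apply $S_{\{t+k\alpha\}}$.

\section{Proof of the main result}\label{sec:proof}

The proof has three steps.
\begin{itemize}
\item[(1)] Introduce the map $W$, and state how it describes blow-ups and how its orbits are distributed.
\item[(2)] Deduce Theorem \ref{thm:main} from these two statements.
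\item[(3)] Prove both statements from the independence of the digits.
\end{itemize}

\subsection{Deterministic reformulation}

Define $W$ on $[0,1)\times I^\infty$ by
\[
W(t,\ii)=\big(\{t+\alpha\},\sigma^{\lfloor t+\alpha\rfloor}\ii\big),
\qquad\text{so that}\qquad
W^k(t,\ii)=\big(\{t+k\alpha\},\sigma^{\lfloor t+k\alpha\rfloor}\ii\big).
\]
Define $\Phi:[0,1]\times I^\infty\to\cP(K)$ by
\[
\Phi(t,\ii)=S_t(\pi_1\mu\times\mu_\ii).
\]
We do not identify the endpoints of $[0,1]$, and $\Phi$ is continuous. Indeed, $S_t$ is continuous in $t$. If $\ii$ and $\ii'$ share their first $h$ letters, then $\mu_\ii$ and $\mu_{\ii'}$ can be sampled with the same $j_1,\dots,j_h$, which gives points at most $n^{-h}$ apart.

\begin{lemma}\label{lem:blowups}
\leavevmode
\begin{itemize}
\item[(1)] Let $\omega=(t,\ii)$ with $t\in[0,1)$ and $\ii$ good. Then $\Phi(\omega)^A=\Phi(W\omega)$ for every $A\in\Delta(R_t)$ of positive $\Phi(\omega)$ measure.
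\item[(2)] For $\mu$ almost every $z=(x,y)$, with $\ii$ the digits of $x$, and for every $k\ge0$,
\[
d\big(\mu^{\Delta^k(z)},\,\Phi(W^k(0,\ii))\big)\le\sqrt n\,(m/n)^k.
\]
\end{itemize}
\end{lemma}

Let $\tau_{t,q}$ be the limiting distribution of the sequence $\{t+qk\alpha\}$, $k\ge0$. For irrational $\alpha$ it is Lebesgue measure, by Weyl's theorem. For rational $\alpha$ it is uniform on a periodic orbit. In both cases $\tau=\tau_{0,1}$ is invariant under $t\mapsto\{t+\alpha\}$, and $\tau_{t,1}=\tau$ for $\tau$ almost every $t$.

\begin{prop}\label{prop:equi}
Fix $t\in[0,1)$ and an integer $q\ge1$. For $\rho$ almost every $\ii$,
\begin{equation}\label{eq:equi}
\frac1N\sum_{k=0}^{N-1}\delta_{W^{qk}(t,\ii)}\longrightarrow\tau_{t,q}\times\rho
\qquad\text{weakly on }[0,1]\times I^\infty.
\end{equation}
Moreover, $P=\tau\times\rho$ is invariant and ergodic for $W$.
\end{prop}

\subsection{From the deterministic model to the chain}

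\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Convergence of the sceneries.} Take $t=0$ in \eqref{eq:equi} and push forward by the continuous map $\Phi$. Continuous functions on $\cP(K)$ are uniformly continuous, so by Lemma \ref{lem:blowups}(2) we may replace $\Phi(W^{qk}(0,\ii))$ with $\mu^{\Delta^{qk}(z)}$ without changing the limit. Hence, for $\mu$ almost every $z$ and every $q$, the distributions \eqref{eq:scenery} converge to
\[
\tilde Q_q=\Phi(\tau_{0,q}\times\rho).
\]
By \eqref{eq:fibre}, $\tilde Q_1=\Phi P$ is the distribution in the theorem. It remains to show that it is the measure component of an ergodic CP-chain.

\smallskip
\textit{Stationarity.} For a state $X=(B,\nu)$ write $X^*=(B^*,\nu)$, and note that $F(X)=F(X^*)$. For $\omega=(t,\ii)$ with $\ii$ good, let $\Gamma(\omega)$ be the state $(R_t,\Phi(\omega))$. Lemma \ref{lem:blowups}(1) and \eqref{eq:digits} say that, for $P$ almost every $\omega$,
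\begin{equation}\label{eq:det}
X^*=\Gamma(W\omega)\quad\text{for every state $X$ to which $F(\Gamma(\omega))$ gives positive mass.}
\end{equation}
Define
\[
Q=\int F(\Gamma(\omega))\,dP(\omega).
\]
By \eqref{eq:det} and the invariance of $P$, the second marginal of $Q$ is $\Phi WP=\Phi P$, and
\[
\int F(X)\,dQ(X)=\int F(X^*)\,dQ(X)=\int F(\Gamma(W\omega))\,dP(\omega)=Q.
\]

\smallskip
\textit{Ergodicity.} Let $E\subset\Omega^\N$ be measurable with $\sigma^{-1}E=E$. Let $u(X)$ be the probability that the path of the chain started at $X$ belongs to $E$. The Markov property gives
\[
u(X)=\int u\,dF(X),
\]
and in particular $u(X)=u(X^*)$. Together with \eqref{eq:det}, these identities give $u(\Gamma(\omega))=u(\Gamma(W\omega))$ for $P$ almost every $\omega$. Since $P$ is ergodic, $u\circ\Gamma$ is almost everywhere equal to a constant $c$. By \eqref{eq:det} again, $u=c$ holds $Q$ almost everywhere. Thus the chain $(X_k)$ with initial law $Q$ satisfies, for every $k$,
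\[
\mathbb P(E\mid X_0,\dots,X_k)=u(X_k)=c\qquad\text{almost surely.}
\]
So $E$ is independent of every initial segment of the chain, and hence of itself. Therefore $\mathbb P(E)\in\{0,1\}$.
\end{proof}

\subsection{Description of the blow-ups}

\begin{proof}[Proof of Lemma \ref{lem:blowups}]
(1) Under $\pi_1\mu\times\mu_\ii$, all digits of both coordinates are independent. The horizontal ones have law $r$, and the $a$th vertical one has law $p_{i_a}$. Condition on the first horizontal digit and the first $\ell=\lfloor t+\alpha\rfloor$ vertical digits, and delete them. Whatever their values, the resulting measure is $\pi_1\mu\times\mu_{\sigma^\ell\ii}$. Now apply \eqref{eq:digits}.

(2) For almost every $z$, all the cells $\Delta^k(z)$ have positive measure. Let $\ell=\lfloor k\alpha\rfloor\le k$, and let $(i'_a,j'_a)$ be the digit pairs of a $\mu$-random point conditioned to lie in $\Delta^k(z)$. The conditioning fixes $i'_1,\dots,i'_k$ and $j'_1,\dots,j'_\ell$. It constrains each pair separately, so the pairs remain independent. By \eqref{eq:digits}, $\mu^{\Delta^k(z)}$ is the law of
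\[
S_{\{k\alpha\}}\big(\xi_m(i'_{k+1}i'_{k+2}\dots),\ \xi_n(j'_{\ell+1}\dots j'_k\,j'_{k+1}\dots)\big).
\]
The digits $j'_a$ with $\ell<a\le k$ have laws $p_{i_a}$, and the digits $i'_a$ with $a>k$ have law $r$. They belong to distinct pairs, so they are all independent.

For each $a>k$, replace $j'_a$ by a new independent digit with law $p_{i_a}$. The displayed point then has law $S_{\{k\alpha\}}(\pi_1\mu\times\mu_{\sigma^\ell\ii})=\Phi(W^k(0,\ii))$. We have kept all its horizontal digits and its first $k-\ell$ vertical digits, so it has moved by at most $\sqrt n\,n^{\ell-k}\le\sqrt n\,(m/n)^k$.
\end{proof}

\subsection{Equidistribution and ergodicity of the model}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
It suffices to test \eqref{eq:equi} on each member of a countable uniformly dense set of continuous functions. So let $g$ be a continuous function of the first coordinate and of the first $h$ letters of the second, for some $h\ge1$. Put $Y_k=g(W^{qk}(t,\ii))$, where $\ii\sim\rho$.

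The variable $Y_k$ depends only on the $h$ letters of $\ii$ that follow position $\lfloor t+qk\alpha\rfloor$. Fix an integer $L\ge h/\alpha$. As $k$ runs through one residue class modulo $L$, these blocks of letters are disjoint, so the $Y_k$ are independent. The strong law, applied to each of the $L$ classes, gives
\[
\frac1N\sum_{k=0}^{N-1}(Y_k-\E Y_k)\to0\qquad\text{almost surely.}
\]
Since $\sigma\rho=\rho$, we have $\E Y_k=\bar g(\{t+qk\alpha\})$, where $\bar g(s)=\int g(s,\ii)\,d\rho(\ii)$ is continuous. The averages of $\E Y_k$ therefore tend to $\int\bar g\,d\tau_{t,q}$. This proves \eqref{eq:equi}.

The map $W$ sends $\delta_t\times\rho$ to $\delta_{\{t+\alpha\}}\times\rho$, so it preserves $P$. By \eqref{eq:equi} with $q=1$ and Fubini's theorem, the ergodic averages of each continuous $g$ converge $P$ almost everywhere to $\int g\,dP$. By the mean ergodic theorem, the projection of $g$ onto the invariant functions is constant. Continuous functions are dense in $L^2(P)$, so $P$ is ergodic.
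\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Remarks and prospects}

\subsection{Keeping track of the point}

The auxiliary result \cite[Proposition 4.3]{FFS} also records the position of the magnified point. Theorem \ref{thm:main} does not involve this position, but the method above can follow it too. With $\ell=\lfloor k\alpha\rfloor$, the point is
\[
T_{\Delta^k(z)}z=S_{\{k\alpha\}}\big(\xi_m(\sigma^k\ii),\xi_n(\sigma^\ell\jj)\big).
\]
Consider $Y_k=g(\{k\alpha\},\sigma^\ell(\ii,\jj),\sigma^k\ii)$, where $g$ is continuous and depends on only the first $h$ letters of each sequence. Each $Y_k$ reads at most $2h$ digit pairs, and each pair is read by at most $h+\lceil h/\alpha\rceil$ of the $Y_k$. A greedy colouring therefore divides the $Y_k$ into finitely many independent families, which take the place of the residue classes.

For large $k$ the two blocks read by $Y_k$ are disjoint, so $\E Y_k$ is the integral of $g(\{k\alpha\},\cdot,\cdot)$ against $p^\N\times\rho$. Along the multiples of $q$, the arguments of $g$ thus almost surely equidistribute for $\tau_{0,q}\times p^\N\times\rho$. By Lemma \ref{lem:blowups}(2), the blow-up and the magnified point jointly equidistribute for the law of $(\nu,w)$, where $\nu\sim\tilde Q_q$ and $w\sim\nu$.

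\subsection{Other invariant measures}

Lemma \ref{lem:blowups}(1) holds because conditioning on some digits does not affect the others. For a general Markov or Gibbs measure, a blow-up retains information about the deleted digits, and the measure coordinate of the chain need not evolve deterministically. Our argument does not reprove the extension in \cite{Almarza}. It would be interesting to know whether that result has an equally short proof.

\end{document}
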